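\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cf{\mathbf{1}}
\def\four{\mathfrak{F}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Mell}{Mell}
\newcommand{\pf}{\par\noindent\emph{Proof:} }
\newcommand{\rem}{\par\noindent\emph{Remark:} }
\newcommand{\bb}{\hfill$\Box$\par\medskip}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\title{On the exact range of the local Riemann hypothesis\\ for second degree characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

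\begin{abstract}
Sauvalle proved that the weak Mellin transform of $\psi(\frac a2x^2+bx)$, on $\RR$ or on a $p$-adic field, vanishes only on the critical line. We determine how far this extends. Let $L$ be a finite extension of $\RR$ or $\QQ_p$, and let $\varrho$ be any symmetric automorphism of the additive group $L^n$. We show that all the second degree characters with morphism $\varrho$ have this property if and only if $\varrho$ multiplies the norm by a constant and, when $L$ is archimedean, is definite. The result covers all spherical representations, and the zeroes are simple. On $\CC$ and on $\RR^n$ we also classify the individual characters, and find exactly one further family. On the adele ring of a number field we obtain a necessary and sufficient condition, which includes factorizability.
\end{abstract}

\tableofcontents

\section{Introduction}

In Tate's thesis \cite{Tate}, the gamma factor and the Euler factors of the completed zeta function are Mellin transforms of particular functions on $\RR$ and $\QQ_p$. They have no zeroes. Another choice of function multiplies the factor by an entire function, and for some natural choices this entire function vanishes only on the line $\Re(s)=\frac12$. Bump and Ng \cite{BN} found this for the Hermite functions. Under the name of \emph{local Riemann hypothesis}, the phenomenon was then studied in \cite{BCKV,Kurlberg,Olofsson} for Schwartz functions which transform irreducibly under a compact group in the Weil representation.

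Sauvalle \cite{Sauvalle} discovered it for functions which do not decay at all, the non degenerate second degree characters of Weil \cite{Weil}. These are the continuous functions of modulus one such that
$$f(x+y)=f(x)f(y)\,\psi(x\cdot\varrho y)$$
for an automorphism $\varrho$ of the additive group, called the morphism of $f$. Their \emph{weak Mellin transform} $\zeta_f$ is defined by requiring $\Mell(\phi\star f,s,\chi)=\Mell(\phi,s,\chi)\zeta_f(s,\chi)$ for all test functions $\phi$ on the multiplicative group. On a vector space $L^n$, the character $\chi$ is replaced by a spherical representation of the maximal compact subgroup, and the critical line is $\Re(s)=\frac n2$. Sauvalle proved that the zeroes are on the critical line in the following cases:
\begin{itemize}
\item $\psi(\frac a2x^2+bx)$ on $\RR$ or on a finite extension of $\QQ_p$, and $\psi_\CC(\frac a2\abs z^2+bz)$ on $\CC$;
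\item $\varrho$ a dilation of $\QQ_p^n$, for the trivial representation, or of $\RR^n$, for all spherical representations.
\end{itemize}
He also noticed that the statement fails for $\psi_\CC(\frac a2z^2)$. His reformulation of the Riemann hypothesis for Hecke $L$-functions therefore carries three restrictions: $f$ must factor over the places, and it must have a special shape at the finite places and at the complex places.

We replace these restrictions by necessary and sufficient conditions. Call $\varrho$ \emph{admissible} if $\norm{\varrho x}/\norm x$ is constant and, in the archimedean case, the form $x\cdot\varrho x$ is definite. The results are as follows; the precise meaning of the local Riemann hypothesis is fixed in Definition \ref{def:lrh}.
\begin{itemize}
\item On $L^n$, all the second degree characters with morphism $\varrho$ satisfy the local Riemann hypothesis, for all spherical representations, if and only if $\varrho$ is admissible. The zeroes are then simple (Theorem \ref{th:local}).
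\item An individual character $e^{-\pi i\,x\cdot Ax-2\pi i\,b\cdot x}$ on $\RR^n$ satisfies it for every spherical harmonic if and only if either $A$ is scalar, or $b=0$ and $A$ has exactly two eigenvalues, of the same sign and the same multiplicity (Theorem \ref{th:real}).
\item An individual character $\psi_\CC(\frac a2\abs z^2+\frac c2z^2+bz)$ on $\CC$ satisfies it for every $\chi$ if and only if either $c=0$, or $b=0$ and $\abs c<\abs a$ (Theorem \ref{th:complex}).
\item On the adele ring of a number field, the weak Mellin transforms of all the characters with morphism $\varrho$ exist, and add only critical zeroes to the completed $L$-function, if and only if $\varrho$ factors over the places with admissible components (Theorem \ref{th:global}).
\end{itemize}

An admissible archimedean morphism is a dilation, so in that case the sufficiency in Theorem \ref{th:local} is essentially Sauvalle's. Over a $p$-adic field the class is much larger than the one treated before. If $D=n[L:\QQ_p]$, the admissible morphisms form an open subset of the space of symmetric $\QQ_p$-linear maps. This space has dimension $D(D+1)/2$, whereas the dilations have dimension $[L:\QQ_p]$. We need neither $L$-linearity nor a functional equation relating $f$ to itself.

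The converse statements come from an asymptotic formula for characters with a large linear term. The complex place needs a finer argument, because some characters satisfy the expected functional equation and still have zeroes off the line.

Our results have two limits. Over $p$-adic fields we classify morphisms, and we obtain a criterion for individual characters only in the unramified case with a large linear term (Proposition \ref{unram}). And nothing is proved here about the zeroes of the $L$-functions themselves.

\section*{Notations}

The base field $L_0$ is $\RR$ or $\QQ_p$, and $\psi$ is its standard character, with $\psi(x)=e^{-2\pi ix}$ on $\RR$. We write $\psi_\CC(z)=\psi(z+\bar z)$. The letter $L$ denotes a finite extension of $L_0$. In the $p$-adic case, $\cO$ is its ring of integers, $\varpi$ a uniformizer, and $q=\abs\varpi^{-1}$ the cardinality of the residue field.

On $L^n$ we use the following pairing, norm and compact group.
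\begin{itemize}
\item If $L$ is archimedean, $x\cdot y$ is the real euclidean scalar product and $\abs x$ the euclidean norm. We put $\norm x=\abs x$, $K=O(n)$ for $L=\RR$, and $\norm x=\abs x^2$, $K=U(n)$ for $L=\CC$.
\item If $L$ is $p$-adic, $\norm x=\max\abs{x_i}$, $K=GL_n(\cO)$ and $x\cdot y=\mathrm{Tr}_{L/L_0}(c\sum x_iy_i)$, where $c$ generates the inverse different. Another choice of $c\in L^\times$ would only multiply $\varrho$ by a scalar.
\end{itemize}
The measure $dx$ is self dual, and $\four\varphi(\xi)=\hat\varphi(\xi)=\int\varphi(x)\psi(x\cdot\xi)\,dx$. The module of an automorphism $\varrho$ is $\abs\varrho$. In the $p$-adic case, smooth means locally constant. We write $\langle x\rangle$ for one plus a fixed $L_0$-norm of $x$.

For a unitary character $\chi$ of a multiplicative group, $\Mell(\phi,s,\chi)=\int\phi(x)\chi(x)\norm x^sd^\times x$. Locally we take $d^\times x=dx/\norm x$. In Euler products we rescale it so that $\cO^\times$ has measure one. The existence of a weak Mellin transform includes the absolute convergence of all the integrals $\Mell(\phi\star f,s,\chi)$.

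\section{Weak Mellin transforms as Fourier transforms}

In this section $V=\prod_{v\in\Sigma}L_v^n$, where the $L_v$ are finitely many extensions of the same field $L_0$. The pairing is the sum of those of the factors, and $\norm x=\prod\norm{x_v}$. The case of several factors will be needed for adele rings.

\subsection{Second degree characters}

Second degree characters are always assumed non degenerate. Thus
\begin{equation}\label{sdc}
f(x+y)=f(x)f(y)\,\psi(x\cdot\varrho y),
\end{equation}
where $\varrho$ is a continuous symmetric automorphism of $V$, necessarily $L_0$-linear. One example is $\psi(\frac12x\cdot\varrho x)$. The characters having the same morphism as $f$ are the functions
$$f_b(x)=f(x)\psi(b\cdot x),\qquad b\in V.$$
We shall use Weil's formula \cite{Weil}: as tempered distributions,
\begin{equation}\label{weil}
\four f=\gamma_f\abs\varrho^{-1/2}\,\bar f\circ\varrho^{-1},\qquad\abs{\gamma_f}=1.
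\end{equation}

\begin{definition}
A symmetric automorphism $\varrho$ of $L^n$ is admissible if $\norm{\varrho x}/\norm x$ is constant on $L^n-\{0\}$ and if, when $L$ is archimedean, the real quadratic form $x\cdot\varrho x$ is definite.
\end{definition}

\subsection{The weak Mellin transform}

Sauvalle observed that $\zeta_{f_b}$, as a function of $b$, is a Fourier transform \cite[\S3.7]{Sauvalle}. We compute such transforms with the usual windowed Fourier transform.

\begin{prop}\label{window}
Let $u$ be a function on $V$ such that $u\langle x\rangle^{-M}$ is integrable for some $M$. Let $h$ be a Schwartz function with $\int h\bar f=1$, and put
$$W(x,\xi)=\int u(x+y)h(y)\psi(\xi\cdot y)\,dy.$$
Suppose that $\abs{W(x,\varrho x+b)}$ has a majorant integrable in $x$, locally uniformly for $b$ in an open set $\Omega$. Then $\four(fu)$ coincides on $\Omega$ with the continuous function
\begin{equation}\label{eq:window}
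b\longmapsto\int f_b(x)\,W(x,\varrho x+b)\,dx.
\end{equation}
\end{prop}
\pf Let $\varphi\in C_c^\infty(\Omega)$. Since $\int h\bar f=1$,
$$\int fu\hat\varphi=\iint(fu\hat\varphi)(x+y)\,h(y)\bar f(y)\,dy\,dx.$$
By (\ref{sdc}), the integral over $y$ equals $\int\varphi(b)f_b(x)W(x,\varrho x+b)\,db$. We conclude by Fubini's theorem.\bb

\begin{prop}\label{ident}
If $\four(fu)$ is a continuous function near $b$, then for every Schwartz function $\kappa$,
\begin{equation}\label{cutoff}
\lim_{\epsilon\to0}\int f_b(x)u(x)\kappa(\epsilon x)\,dx=\kappa(0)\,\four(fu)(b).
\end{equation}
Suppose moreover that $n=1$, that $u=\chi(x)\norm x^{s-1}$ with $\Re(s)>0$, and that $f_b$ has a weak Mellin transform at $(s,\chi)$ on $\prod L_v^\times$. Then this transform equals $\four(fu)(b)$.
\end{prop}
\pf The integral in (\ref{cutoff}) pairs $\four(fu)$ with an approximate identity at $b$ of total mass $\kappa(0)$. This gives the first assertion. For the second, take $\kappa(0)=1$. We have
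$$\int(\phi\star f_b)(x)u(x)\kappa(\epsilon x)\,dx=\int f_b(x)u(x)\tilde\kappa(\epsilon x)\,dx,$$
where $\tilde\kappa(x)=\int\phi(y)\chi(y)\norm y^s\kappa(xy)\,d^\times y$ is a Schwartz function with $\tilde\kappa(0)=\Mell(\phi,s,\chi)$. Now let $\epsilon\to0$.\bb

Let $V=L^n$. A \emph{type} is an irreducible $K$-stable space $H$ of smooth functions on the sphere $\norm x=1$. For $n=1$, the types are the lines spanned by the characters of the unit group. We extend $Y\in H$ to $V-\{0\}$ by invariance under $\varpi$ or under $\RR_+^*$.

For $\Re(s)>0$, apply Proposition \ref{window} to $u=Y\norm x^{s-n}$, with $h$ of compact support. For large $x$ we have $\abs{W(x,\xi)}\le C_M\langle x\rangle^C\langle\xi\rangle^{-M}$ for every $M$. As $\varrho$ is invertible, we can take $\Omega=V$ and put
\begin{equation}
\zeta_f(s,Y)=\four\bigl(fY\norm x^{s-n}\bigr)(0).
\end{equation}
This number can be computed by (\ref{cutoff}), and for $n=1$ it is the weak Mellin transform. We write $\zeta_f(s,H)$ for the linear form $Y\mapsto\zeta_f(s,Y)$ on $H$. It is the vector valued transform of \cite[\S5]{Sauvalle}.

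\subsection{The transform of $f_b$ for large $b$}

We return to $V=\prod L_v^n$. Put $\nu_s=\chi(x)\norm x^{s-n}$, where either $\chi=1$, or $n=1$ and $\chi$ is a unitary character of $\prod L_v^\times$.

\begin{prop}\label{large}
There is a sequence $b_j\in V$ such that $\four(f\nu_s)$ is continuous near $b_j$ whenever $\Re(s)>0$, and such that each function $Z_j(s)=\four(f\nu_s)(b_j)$ is holomorphic for $\Re(s)>0$ and not identically zero. Unless
\begin{equation}\label{simil}
\norm{\varrho x}^n=\abs\varrho\,\norm x^n\qquad\text{for all }x\in V,
\end{equation}
the sequence can be chosen so that $Z_j$ has a zero $s_j$ with $\Re(s_j)\ne\frac n2$ and $s_j\to\frac n2$.
\end{prop}
\pf We take $b=t\beta$, where $t\in L_0$ tends to infinity. The vector $\beta$ is fixed outside finitely many proper subspaces, specified along the way. Put $d_v=[L_v:L_0]$, $d_S=\sum_{v\in S}d_v$ and $d=d_\Sigma$.

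\emph{Step 1: splitting $\nu_s$.} Write $\nu_s=\otimes\nu_v$. Choose $\kappa\in C_c^\infty(L_v^n)$ equal to $1$ near zero, and put
$$\nu_v^0=\kappa\nu_v,\qquad\nu_v^*=\four^{-1}\bigl((1-\kappa)\,\four((1-\kappa)\nu_v)\bigr),\qquad\nu_v^\infty=\nu_v-\nu_v^0-\nu_v^*.$$
The function $\nu_v^*$ is a Schwartz function, holomorphic in $s$. In the real case, this is because each derivation of $(1-\kappa)\nu_v$ gains a power of $\abs x$. In the $p$-adic case, $(1-\kappa)\nu_v$ is uniformly locally constant, and the spheres of large radius contribute to its Fourier transform only near zero.

Both $\nu_v^0$ and $\four\nu_v^\infty$ are supported in the support of $\kappa$. Outside this support, $\nu_v^\infty-\nu_v$ and $\four\nu_v^0-\hat\nu_v$ agree with Schwartz functions. We recall from \cite{Tate} and \cite[\S5.1]{Sauvalle} that, for $0<\Re(s)<n$,
$$\hat\nu_v(\xi)=\rho_v(s)\chi_v'(\xi)\norm\xi^{-s}.$$
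Here $\chi'_v$ is a unitary character, trivial if $n>1$, and $\rho_v$ is holomorphic. Fourier inversion gives $\abs{\rho_v(\frac n2)}=1$.

Now $\nu_s$ is the sum, over the partitions $\Sigma=S\sqcup U\sqcup T$, of the functions
$$u=\bigotimes_S\nu_v^\infty\otimes\bigotimes_U\nu_v^0\otimes\bigotimes_T\nu_v^*.$$
For each partition choose $h=\otimes h_v$, independent of $s$, with $\int h\bar f=1$. We require that $\hat h_v$ have compact support for $v\in S$, and that $h_v$ have compact support for $v\notin S$. This is possible because such products span a dense subspace of the Schwartz space. Then $W=\prod W_v$. The components $\xi_S$ and $x_U$ are bounded on the support of $W$, and $W_v$ decreases rapidly in both variables for $v\in T$. Let
$$\cM=\{(x,\xi)\in V\times V:\ \xi_S=0,\ x_U=0,\ x_T=\xi_T=0\}.$$
It follows that $\abs W$ is bounded by a fixed power of $\langle(x,\xi)\rangle$ times a rapidly decreasing function of the distance to $\cM$, locally uniformly in $s$.

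\emph{Step 2: the negligible terms.} Suppose that $(y,\varrho y)\in\cM$ for some $y\neq0$. For $\xi=\varrho x+b$, the symmetry of $\varrho$ gives
$$y\cdot b=y_S\cdot\xi_S-(\varrho y)_U\cdot x_U,$$
which is bounded on the support of $W$. We require $y\cdot\beta\ne0$ for one such $y$. By Proposition \ref{window}, $\four(fu)$ then vanishes near $t\beta$ for large $t$ and all $s$.

If there is no such $y$, the integrand of (\ref{eq:window}) decreases rapidly. Then $\four(fu)$ is continuous everywhere and holomorphic in $s$. If moreover $T\ne\emptyset$, we have $\dim\cM<\dim V$, and we require $\beta\notin\{\xi-\varrho x:(x,\xi)\in\cM\}$. The linear map $(x,t)\mapsto(x,\varrho x+t\beta)$ is then injective modulo $\cM$. Hence $\four(fu)(t\beta)=O(\abs t^{-M})$ for every $M$.

\emph{Step 3: the main terms.} In the remaining case $T=\emptyset$, and $(x,\xi)\mapsto\xi-\varrho x$ is an isomorphism from $\cM$ to $V$. Let $(x^S,\xi^S)$ be the preimage of $\beta$. We require $x_v^S\ne0$ for $v\in S$ and $\xi_v^S\ne0$ for $v\in U$.

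For $a\ne0$ and $t\to\infty$ we have
\begin{align}
W_v(ta+x,\xi)/\nu_v(ta)&\longrightarrow\hat h_v(\xi)&&(v\in S),\label{limS}\\
\psi(ta\cdot x)\,W_v(x,ta+\xi)/\hat\nu_v(ta)&\longrightarrow\psi(-\xi\cdot x)h_v(-x)&&(v\in U),\label{limU}
\end{align}
uniformly for bounded $x,\xi$ and for $s$ near $\frac n2$. Indeed, $\nu_v^\infty(ta+y)/\nu_v(ta)$ tends to $1$ locally uniformly and is bounded by a fixed polynomial in $\langle y\rangle$, which gives (\ref{limS}). The same argument gives (\ref{limU}) from the identity
$$W_v(x,\xi)=\psi(-\xi\cdot x)\int\four\nu_v^0(\xi-y)\,\hat h_v(y)\psi(y\cdot x)\,dy.$$

In (\ref{eq:window}) substitute $x=tx^S+y$. Then $\varrho x+b=t\xi^S+\varrho y$, and $y$ stays in a fixed compact set because $y_U$ and $(\varrho y)_S$ are bounded. Also $f_b(x)=f_b(tx^S)f(y)\psi(t\xi^S\cdot y)$. We obtain
\begin{equation}\label{mainterm}
\four(fu)(t\beta)=f_{t\beta}(tx^S)\prod_{v\in S}\nu_v(tx_v^S)\prod_{v\in U}\hat\nu_v(t\xi_v^S)\ \bigl(C_S+o(1)\bigr),
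\end{equation}
with $C_S$ independent of $s$ and $t$. The sets $S=\emptyset$ and $S=\Sigma$ always occur, with $\xi^\emptyset=\beta$ and $x^\Sigma=-\varrho^{-1}\beta$. By (\ref{sdc}) and (\ref{weil}),
$$C_\emptyset=\int f(y)\psi(-y\cdot\varrho y)h(-y)\,dy=1,\qquad C_\Sigma=\int f(y)\hat h(\varrho y)\,dy=\gamma_f\abs\varrho^{-1/2}.$$

\emph{Step 4: the zeroes.} Put $s=\frac n2+z/\log\abs t$. After multiplication by $\abs t^{nd/2}$, the term (\ref{mainterm}) becomes $e^{(2d_S-d)z}(c_S(t)+o(1))$, locally uniformly in $z\in\CC$, where $\abs{c_S(t)}$ is constant. Along a suitable sequence $t_j$, with $b_j=t_j\beta$, we therefore have
$$\abs{t_j}^{nd/2}Z_j\Bigl(\frac n2+\frac z{\log\abs{t_j}}\Bigr)\longrightarrow e^{-dz}\,\Pi(e^{2z}).$$
Here $\Pi$ is a polynomial of degree $d$, whose constant and leading coefficients have moduli
$$\norm\beta^{-n/2}\qquad\text{and}\qquad\abs\varrho^{-1/2}\norm{\varrho^{-1}\beta}^{-n/2}.$$
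In particular $Z_j\not\equiv0$ for large $j$. If (\ref{simil}) fails, it fails on an open set, so we can choose $\beta$ such that these moduli differ. Then $\Pi$ has a non zero root off the unit circle, and Hurwitz's theorem provides $s_j$ for large $j$.\bb

\section{The zeroes of weak Mellin transforms on locally compact fields and vector spaces}

\subsection{The local criterion}

Let $V=L^n$. We attach a local factor $\cL(s,H)$ to each type. If $L$ is $p$-adic, it is $(1-q^{-s})^{-1}$ for the trivial type and $1$ otherwise. If $L$ is archimedean, $H$ consists of spherical harmonics of a single degree $\ell$, and $\cL(s,H)=\Gamma(([L:\RR]s+\ell)/2)$. For $n=1$ these are Tate's factors, up to an exponential. Put
$$E_f=\zeta_f/\cL.$$
We shall see that $E_f$ is entire. For $n=1$, it is the factor by which $f$ modifies a completed $L$-function.

\begin{definition}\label{def:lrh}
We say that $f$ satisfies the local Riemann hypothesis (LRH) at $H$ if $E_f(s,H)$ is identically zero or vanishes only for $\Re(s)=\frac n2$. The LRH at an element $Y\in H$ is defined in the same way, using the scalar function $E_f(s,Y)$.
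\end{definition}

\begin{theorem}\label{th:local}
Let $\varrho$ be a continuous symmetric automorphism of the additive group $L^n$. Let $H_0$ be the trivial type or, if $n=1$, any fixed type. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\varrho$ is admissible.
\item[(b)] Every second degree character with morphism $\varrho$ satisfies the LRH at every type.
\item[(c)] Every second degree character with morphism $\varrho$ satisfies the LRH at $H_0$.
\end{itemize}
When they hold, each function $E_f(s,H)$ which is not identically zero has only simple zeroes.
\end{theorem}

The proof occupies the next two subsections.

\subsection{The zeroes of $\zeta_f$ over a $p$-adic field}

Put $B_j=\{\norm x\le q^j\}$ and $S_j=B_j-B_{j-1}$. The ball $B_j$ has measure $q^{nj}$ and annihilator $B_{-j}$. Let $X=q^{s-n/2}$ and $r=q^{-n/2}$, so that the critical line is $\abs X=1$. Formula (\ref{cutoff}) gives
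\begin{equation}\label{shells}
\zeta_f(s,Y)=\sum_jX^jc_j(Y),\qquad c_j(Y)=q^{-nj/2}\int_{S_j}fY.
\end{equation}
On a small ball $f$ is a continuous additive character, so $f=1$ near zero. By (\ref{sdc}), $c_j(Y)=0$ for large $j$. Hence $E_f$ is a Laurent polynomial in $X$.

When $\varrho$ is admissible, we write $\norm{\varrho x}=q^e\norm x$. If $f=1$ on $B_{-k}$, then (\ref{sdc}) gives $\varrho B_{-k}\subset B_k$, that is $2k\ge e$. Let $k$ be the least integer such that $f=1$ on $B_{-k}$, and put
$$J=k-e,\qquad N=k+J\ge0.$$
The following three facts are immediate from (\ref{sdc}):
\begin{align}
f(x+y)&=f(x)&&(x\in B_J,\ y\in B_{-k}),\label{f1}\\
f(x+y)&=f(x)f(y)&&(x\in B_{J-1},\ y\in B_{1-k}),\label{f2}\\
f(x+y)&=f(x)\psi(y\cdot\varrho x)&&(x\in S_j,\ j>J,\ y\in B_{1-j-e}).\label{f3}
\end{align}
Since $f$ is not trivial on $B_{1-k}$, (\ref{f2}) shows that $f$ has integral zero on every coset of $B_{1-k}$ contained in $B_{J-1}$. For $j>J$, (\ref{f3}) shows that $f\cf_{S_j}$ is invariant under $B_{-j-e}$ and has integral zero on every coset of $B_{1-j-e}$.

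\subsubsection{The trivial type}

\begin{prop}\label{unram}
\begin{itemize}
\item[(1)] Let $\varrho$ be admissible. If $N=0$, then $E_f(s,1)$ has no zero. If $N\ge1$, then
\begin{equation}\label{blaschke}
E_f(s,1)=(r/X)^k\bigl(1-rX+\gamma_fX^{N-1}(X-r)\bigr),
\end{equation}
and all the zeroes are simple and on the critical line.
\item[(2)] Let $\varrho$ be arbitrary. For $b$ outside a compact set, $E_{f_b}(s,1)$ has zeroes. They are all on the critical line if $\norm b^n=\abs\varrho\,\norm{\varrho^{-1}b}^n$, and none of them is on it otherwise.
\end{itemize}
\end{prop}
\rem Let $L$ be the unramified quadratic extension of $\QQ_p$. In a $\ZZ_p$-basis of $\cO$, put $f(x)=\psi(\frac12(x_1^2+px_2^2))$. Then $\abs\varrho=p^{-1}$ is not a power of $q$, so for large $b$ no zero of $E_{f_b}(s,1)$ is critical.
\medskip

\pf (1) As in \cite[\S3.8]{Sauvalle}, we use the integrals $I_j=\int_{B_j}f$. By the facts above, $I_j=q^{nj}$ for $j\le-k$, $I_j=0$ for $-k<j<J$, and $I_j$ is a constant $I$ for $j\ge J$. By (\ref{weil}), $I=\gamma_f\abs\varrho^{-1/2}=\gamma_fr^e$.

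If $N=0$, (\ref{shells}) gives $E_f=(1-r^2)(r/X)^k$. If $N\ge1$ and $r<\abs X<1/r$, it gives
$$\zeta_f(s,1)=(1-rX)\sum_jI_j(rX)^j=(1-rX)\Bigl(\frac{(r/X)^k}{1-r/X}+\frac{I\,(rX)^J}{1-rX}\Bigr).$$
Since $q^{-s}=r/X$ and $Ir^{J-k}=\gamma_f$, this is (\ref{blaschke}). The zeroes are the solutions of
$$\gamma_f\,X^{N-1}\frac{X-r}{1-rX}=-1.$$
The left side is a Blaschke product of degree $N$. It has modulus one exactly on the unit circle, and its derivative does not vanish there.

(2) Let $f=1$ on $B_{-a}$. Put $x_0=-\varrho^{-1}b$, and now define $k,J$ by $\norm b=q^k$ and $\norm{x_0}=q^J$. On $B_{-a}$ we have $f_b(x)=\psi(b\cdot x)$. The integral of $f_b$ on $x+B_{-a}$ vanishes unless $x\in x_0+\varrho^{-1}B_a$, and this set lies in $S_J$ when $b$ is large. The integrals $I_j$ of $f_b$ thus have the same form as in (1). So (\ref{blaschke}) holds with $N=k+J\geq2$ and with $\gamma_f$ replaced by $\omega=Ir^{J-k}$. Finally $\abs\omega^2=\norm b^n/(\abs\varrho\,\norm{x_0}^n)$.\bb

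\subsubsection{The non trivial types}

A function on $S_j$ has level $0$ if it is constant. For $m\ge1$, it has level at most $m$ if it is invariant under translation by $B_{j-m}$. It has level $m$ if, in addition, it is orthogonal to the functions of level at most $m-1$. Equivalently, its extension by zero has a Fourier transform supported in $S_{m-j}$.

For a character $\chi$ of $\cO^\times$, let $H^j_{m,\chi}$ be the space of functions of level $m$ on $S_j$ such that $\varphi(ux)=\chi(u)\varphi(x)$. The types are the non zero spaces $H^0_{m,\chi}$. This is clear for $n=1$, and is proved in \cite[\S2]{Humphries} for $n\ge2$. For $m\ge1$, the Fourier transform is an isometry from $H^j_{m,\chi}$ onto $H^{m-j}_{m,\bar\chi}$.

In the next two propositions $\varrho$ is admissible. The first shows that, inside $B_{J-1}$, the multiplicative correlations of $f$ are those of an additive character.

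\begin{prop}\label{correl}
For $j<J$ and $u\in\cO^\times$, the integral $\int_{B_j}f(ux)\bar f(x)\,dx$ equals $q^{nj}$ if $\abs{u-1}\le q^{-j-k}$, and equals $0$ otherwise.
\end{prop}
\pf Put $t=u-1$. The integrand is $g(x)=f(tx)\psi(tx\cdot\varrho x)$, and $\norm{\varrho x}\le q^{k-1}$ on $B_j$. If $\abs t\le q^{-j-k}$, then $g=1$ on $B_j$.

Otherwise $tB_j\supset B_{1-k}$, so there is $y\in B_j$ with $ty\in B_{1-k}$ and $f(ty)\ne1$. For $x\in B_j$,
$$g(x+y)=g(x)f(ty)\,\psi\bigl(ty\cdot\varrho(tx)\bigr)\,\psi\bigl(ty\cdot\varrho(x+y)\bigr)\,\psi\bigl(tx\cdot\varrho y\bigr).$$
The first two values of $\psi$ are $1$ because $\norm{ty}\le q^{1-k}$. The third is $1$ because admissibility gives $\norm{tx}\,\norm{\varrho y}=\norm{ty}\,\norm{\varrho x}\le1$. Translation by $y$ therefore multiplies the integral by $f(ty)\ne1$.\bb

\begin{prop}\label{ram}
Let $H=H^0_{m,\chi}$ with $m\ge1$. If $m\ge N$, the sum (\ref{shells}) has at most one non zero term on $H$. If $m<N$, then
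$$\zeta_f(s,H)=X^{m-k}c_{m-k}+X^Jc_J,$$
and the linear forms $c_{m-k}$ and $c_J$ have the same norm on $H\subset L^2(S_0)$. In both cases $E_f(s,H)$ is identically zero, or has only simple zeroes, all on the critical line.
\end{prop}
\pf By (\ref{f1})--(\ref{f3}), the restriction of $f$ to $S_j$ has level
$$\begin{array}{ll}
0&\text{if }j\le-k,\\
\text{at most }j+k&\text{if }-k<j\le J,\\
\text{exactly }j+k&\text{if }2-k\le j<J,\\
\text{exactly }2j+e\ge N+2&\text{if }j>J.
\end{array}$$
This determines the terms which can occur. Suppose now that $m<N$. Let $a(f,j,\chi)$ be the norm of the form $\varphi\mapsto\int f\varphi$ on $H^j_{m,\chi}$. It is also the norm of $c_j$ on $H$.

First take $j=m-k<J$. By Proposition \ref{correl},
$$\int_{S_j}f(ux)\bar f(x)\,dx=q^{nj}\bigl(\cf_{\abs{u-1}\le q^{-m}}-q^{-n}\cf_{\abs{u-1}\le q^{1-m}}\bigr).$$
Averaging against a character of $\cO^\times$ gives the squared norm of the corresponding component of $f\cf_{S_j}$. This component has level $m$, except when $m=1$ and the character is trivial. In that case we must subtract the squared norm of the constant part. As $\int_{S_j}f=-q^{n(j-1)}$, the latter is $q^{nj}q^{-2n}/(1-q^{-n})$. In all cases,
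\begin{equation}\label{inner}
a(f,m-k,\chi)^2=q^{n(m-k)}C(m,\chi),
\end{equation}
where $C(m,\chi)=C(m,\bar\chi)$ does not depend on $f$.

Next consider $f^*=\bar f\circ\varrho^{-1}$. Its morphism $-\varrho^{-1}$ is admissible, and its invariants are $(e^*,k^*,J^*)=(-e,J,k)$. We apply (\ref{weil}), then (\ref{inner}) for $f^*$:
$$a(f,J,\chi)^2=q^{-ne}\,a(f^*,m-J,\bar\chi)^2=q^{n(m-J-e)}C(m,\chi)=a(f,m-k,\chi)^2.$$
Unless both forms are zero, a zero of $\zeta_f(s,H)$ satisfies $X^{N-m}c_J=-c_{m-k}$. It follows that $\abs X=1$ and that the zero is simple.\bb

\rem The proofs of Propositions \ref{unram}, \ref{correl} and \ref{ram} use only (\ref{sdc}) and (\ref{weil}). They remain valid over local fields of positive characteristic, including characteristic two.

\subsection{The zeroes of $\zeta_f$ over $\RR$ and $\CC$}

We work on $\RR^n$. The case of $\CC^n$ follows on replacing $(n,s)$ by $(2n,2s)$. Write
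$$f(x)=e^{-\pi i\,x\cdot Ax-2\pi i\,b\cdot x},$$
with $A$ symmetric and invertible. The morphism $A$ is admissible exactly when it is scalar. Complex conjugation allows us to replace $(A,b)$ by $(-A,-b)$. For an eigenvalue $\lambda$ of $A$, let $m_\lambda$ be its multiplicity and $b_\lambda$ the component of $b$ in the eigenspace.

Let $Y=P/\abs x^\ell$, where $P$ is a harmonic homogeneous polynomial of degree $\ell$. Put
$$\mu=\frac n2+\ell,\qquad w=\frac{n+\ell-s}2,\qquad z=w-\frac\mu2.$$
The critical line is $\Re(z)=0$. For $\Re(t)>0$, Gaussian integration gives
\begin{equation}\label{theta}
\Theta_P(t):=\int fP\,e^{-\pi t\abs x^2}dx=R_P(t)\prod_\lambda(t+i\lambda)^{-m_\lambda/2}\exp\Bigl(-\frac{\pi\abs{b_\lambda}^2}{t+i\lambda}\Bigr),
\end{equation}
where $R_P$ is the rational function
\begin{equation}\label{RP}
R_P(t)=\Bigl[\exp\Bigl(\frac1{4\pi}\nabla\cdot(t+iA)^{-1}\nabla\Bigr)P\Bigr]\bigl(-i(t+iA)^{-1}b\bigr).
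\end{equation}
As $P$ is harmonic, we may subtract any scalar matrix from $(t+iA)^{-1}$ inside the exponential. Subtracting $t^{-1}$ shows that $R_P=O(t^{-\ell})$ at infinity. Hence $\Theta_P$ is holomorphic at $0$, and $t^\mu\Theta_P$ is holomorphic at $\infty$.

We insert $\abs x^{-2w}=\pi^w\Gamma(w)^{-1}\int_0^\infty e^{-\pi t\abs x^2}t^{w-1}dt$ in (\ref{cutoff}), with a Gaussian $\kappa$. For $0<\Re(s)<n$ this gives
\begin{equation}\label{G}
E_f(s,Y)=\pi^wG(w),\qquad G(w)=\frac{M(w)}{\Gamma(w)\Gamma(\mu-w)},\qquad M(w)=\int_0^\infty\Theta_P(t)t^{w-1}dt.
\end{equation}
Integrating termwise the expansions of $\Theta_P$ at $0$ and $\infty$, we see that $M$ has at most simple poles, at the points $-j$ and $\mu+j$ with $j\ge0$. Away from small discs around them it is $O(e^{C\abs w})$. So $G$ is entire of order at most one.

\begin{prop}\label{positive}
The function $G$ is identically zero, or has only simple zeroes, all on the critical line, in each of the following cases:
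\begin{itemize}
\item[(1)] $A$ is scalar;
\item[(2)] $b=0$, and $A$ has exactly two eigenvalues, of the same sign and the same multiplicity.
\end{itemize}
\end{prop}
\rem The location of the zeroes in case (1) is due to Sauvalle, and we use the same Sturm--Liouville method. Case (2) reduces to the classical Dirichlet problem on a hyperbolic ball.
\medskip

\pf Let $u_\tau(x)$ solve $(pu')'+(p_0+\tau p_1)u=0$ on $(0,x_0]$. We assume that $p,p_1>0$, $p(0)=0$, $p_0$ is real, $p_1$ is integrable, and that $u_\tau$ is smooth up to $0$, entire in $\tau$, and satisfies $u_\tau(0)=1$. If $u_\tau(x_0)=0$, Lagrange's identity gives
$$p(x_0)\,u_{\tau'}(x_0)\,\overline{u'_\tau(x_0)}=(\tau'-\bar\tau)\int_0^{x_0}p_1u_{\tau'}\bar u_\tau.$$
Taking $\tau'=\tau$ shows that $\tau$ is real. Differentiating at $\tau'=\tau$ then shows that the zero is simple.

(1) Let $A=a>0$. Then $R_P=P(-ib)(t+ia)^{-\ell}$. Expanding the exponential in (\ref{theta}) and using the beta integral, we get
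$$G(w)=\frac{P(-ib)\,(ia)^{w-\mu}}{\Gamma(\mu)}\ {}_1F_1\Bigl(\mu-w,\mu,\frac{\pi i\abs b^2}a\Bigr).$$
The last factor is $1$ if $b=0$. By Kummer's equation, $u(x)=e^{-ix/2}{}_1F_1(\mu-w,\mu,ix)$ satisfies
$$(x^\mu u')'+\bigl(\tfrac14x^\mu+iz\,x^{\mu-1}\bigr)u=0,$$
and the argument above applies with $\tau=iz$.

(2) Let the eigenvalues be $\lambda e^{\pm r}$, with $\lambda,r>0$. In (\ref{RP}), subtract the scalar $(t+i\lambda e^r)^{-1}$. We find that $\Theta_P$ is a constant, possibly zero, times $(t+i\lambda e^r)^{-\mu/2}(t+i\lambda e^{-r})^{-\mu/2}$. Turning the path of integration to $t=i\lambda e^y$ shows that $M(w)$ is a constant times $(i\lambda)^w\Phi(r)$, where
$$\Phi(r)=\int_\RR e^{zy}g(y,r)\,dy,\qquad g=(\cosh y+\cosh r)^{-\mu/2}.$$
A direct computation gives $g_{rr}+\mu\coth r\,g_r+\frac{\mu^2}4g=g_{yy}$. Hence $u=\Phi/\Phi(0)$ is the regular solution of
\begin{equation}\label{hyper}
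(\sinh^\mu r\;u')'=\bigl(z^2-\tfrac{\mu^2}4\bigr)\sinh^\mu r\;u,\qquad u(0)=1,
\end{equation}
which is entire in $z^2$. Since $\Phi(0)=2^{\mu/2}\Gamma(w)\Gamma(\mu-w)/\Gamma(\mu)$, the function $G$ is a constant times $(i\lambda)^wu(r)$. The zeroes of $u(r)$ in the variable $z^2$ are real and simple.

It remains to exclude real $z$. If $\abs z<\frac\mu2$, then $\Phi(r)>0$. If $\abs z\ge\frac\mu2$, then (\ref{hyper}) shows that $u\ge1$.\bb

\begin{prop}\label{definite}
Suppose that $P=1$ or that $n=2$. If $G$ is not identically zero and vanishes only on the critical line, then $A$ is definite.
\end{prop}
\pf The function $t\Theta_P'/\Theta_P$ is rational, and finite at $0$ and $\infty$. Write it as $\sum q_jt^j/\sum p_jt^j$, with $0\le j\le D$ and $p_0p_D\ne0$. Taking Mellin transforms gives
$$\sum_j\bigl(p_j(w+j)+q_j\bigr)M(w+j)=0.$$
To justify this, continue the integrals over $(0,1)$ and $(1,\infty)$ separately; the boundary terms at $1$ cancel. By (\ref{G}), it follows that
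\begin{equation}\label{rec}
\sum_j\bigl((-1)^jp_j+O(1/w)\bigr)G(w+j)=0\qquad(w\to\infty).
\end{equation}

Consider $G$ and $g=G'/G$ as functions of $z$. The zeroes $z_k$ of $G$ are imaginary. Hadamard's factorization therefore shows that $\Re(g)\ge-C$ for $\Re(z)>0$. It also shows that $g'=-\sum(z-z_k)^{-2}$ tends to zero at infinity in each sector $\Re(z)\ge\epsilon\abs{\Im(z)}$. In such a sector, $G(z+j)/G(z)=e^{jg(z)}(1+o(1))$. By (\ref{rec}), $e^{g(z)}$ approaches the set of roots of $\sum p_j(-X)^j$, all of which are non zero. By connectedness, $g$ has a finite limit $\alpha$, the same in all these sectors. So $\log\abs{G(z)}=\Re(\alpha z)+o(\abs z)$ there.

The bound $\Re(g)\ge-C$ gives $\log\abs{G(iT)}\le\log\abs{G(\epsilon\abs T+iT)}+C\epsilon\abs T$. As $\epsilon$ is arbitrary,
$$\log\abs{G(iT)}\le-T\,\Im(\alpha)+o(\abs T).$$
By Stirling's formula, in at least one of the directions $T\to\pm\infty$ we then have
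$$\abs{M(\tfrac\mu2+iT)}\le e^{-\pi\abs T+o(\abs T)}.$$
In both directions $M(\frac\mu2+iT)=O(e^{-\theta\abs T})$ for every $\theta<\frac\pi2$, as one sees by turning the path in (\ref{G}). By Mellin inversion, $\Theta_P$ extends holomorphically to one of the sectors $-\frac\pi2<\arg t<\pi$ and $-\pi<\arg t<\frac\pi2$.

If $A$ is indefinite, this sector contains a point $-i\lambda$ with $\lambda$ an eigenvalue. By (\ref{theta}), the residue of $\Theta_P'/\Theta_P$ at that point is negative if $P=1$, and is not an integer if $n=2$. This is impossible for a holomorphic function.\bb

\noindent\emph{Proof of Theorem \ref{th:local}:} The implication (a)$\Rightarrow$(b), and the simplicity of the zeroes, follow from Propositions \ref{unram}(1), \ref{ram} and \ref{positive}(1). Clearly (b) implies (c). Assume (c). By Proposition \ref{large}, (\ref{simil}) holds, and $E_f(s,H_0)\not\equiv0$ for some $f$ with morphism $\varrho$. In the archimedean case, definiteness is automatic on $\RR$, and otherwise follows from Proposition \ref{definite}.\bb

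\subsection{Individual second degree characters on $\RR^n$}

\begin{prop}\label{symmetry}
If $G$ is not identically zero and vanishes only on the critical line, there are constants $C\neq0$ and $\tau>0$ such that $\Theta_P(t)=Ct^{-\mu}\,\overline{\Theta_P(\tau/t)}$ for $t>0$.
\end{prop}
\pf The functions $G(w)$ and $\overline{G(\mu-\bar w)}$ have order at most one and the same zeroes. Their quotient is thus $Ce^{\beta w}$. It has modulus one on the critical line, so $\beta$ is real. Hence $M(w)=C\tau^w\,\overline{M(\mu-\bar w)}$ with $\tau=e^\beta$. Mellin inversion gives the result, with another constant $C$.\bb

\begin{theorem}\label{th:real}
The character $e^{-\pi i\,x\cdot Ax-2\pi i\,b\cdot x}$ on $\RR^n$ satisfies the LRH at every spherical harmonic $Y$ if and only if either $A$ is scalar, or $b=0$ and $A$ has exactly two eigenvalues, of the same sign and the same multiplicity.
\end{theorem}
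\pf Sufficiency is Proposition \ref{positive}. For the converse, Proposition \ref{definite} allows us to assume that $A$ is positive and not scalar. Let $\lambda_-<\lambda_+$ be its extreme eigenvalues.

Suppose that $R_P$ does not vanish at any point $-i\lambda$, and let $o_\lambda\ge0$ be the order of its pole there. The rational form $d\Theta_P/\Theta_P$ has residue $-\frac12m_\lambda-o_\lambda$ at $-i\lambda$. Its residues at its other poles in $\CC^*$ are positive. By Proposition \ref{symmetry}, these residues are preserved by $t\mapsto\tau/\bar t$. So $\lambda\mapsto\tau/\lambda$ permutes the eigenvalues and preserves $\frac12m_\lambda+o_\lambda$. In particular $\tau=\lambda_-\lambda_+$. The choice $P=1$ gives $m_{\lambda_-}=m_{\lambda_+}$. Hence $o_{\lambda_-}=o_{\lambda_+}$ for every such $P$.

If $b_\lambda\ne0$, the polynomial $P=b_\lambda\cdot x$ gives $R_P=-i\abs{b_\lambda}^2/(t+i\lambda)$. It follows that $b_{\lambda_-}=b_{\lambda_+}=0$.

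Suppose that there is a third eigenvalue $\lambda$. Let $u$ and $v$ be unit eigenvectors for $\lambda_-$ and $\lambda$. For $P=(u\cdot x)^2-(v\cdot x)^2$,
$$R_P=\frac1{2\pi}\Bigl(\frac1{t+i\lambda_-}-\frac1{t+i\lambda}\Bigr)+\frac{(v\cdot b)^2}{(t+i\lambda)^2}.$$
This function has poles at $-i\lambda_-$ and $-i\lambda$. Elsewhere on the imaginary axis, its imaginary part is not zero. We get $o_{\lambda_-}=1$ and $o_{\lambda_+}=0$, a contradiction.\bb

\subsection{Individual second degree characters on $\CC$}

Every second degree character on $\CC$ has the form
$$f(z)=\psi_\CC\bigl(\tfrac a2\abs z^2+\tfrac c2z^2+bz\bigr),\qquad a\in\RR,\quad b,c\in\CC,\quad\abs a\ne\abs c.$$
The eigenvalues of $A$ are $2(a\pm\abs c)$. The next theorem does not follow from Theorem \ref{th:real}, because it involves only the functions $e^{im\arg z}$, and not their linear combinations.

\begin{theorem}\label{th:complex}
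The character $f$ satisfies the LRH at every character of the unit circle if and only if either $c=0$, or $b=0$ and $\abs c<\abs a$. If $\abs c>\abs a$, the LRH fails at every character for which $\zeta_f$ is not identically zero.
\end{theorem}
\pf Sufficiency is Proposition \ref{positive}, and the last assertion is Proposition \ref{definite}. It remains to obtain a contradiction from the LRH when $A$ has eigenvalues $\lambda_1>\lambda_2>0$ and the linear term is not zero. We work on $\RR^2=\CC$ with the euclidean norm, so that the critical line is $\Re(s)=1$.

\emph{Step 1: reduction.} Apply Proposition \ref{symmetry} with $P=1$. As in the previous proof, $\tau=\lambda_1\lambda_2$. Taking moduli in (\ref{theta}), we see that $\sum_j\abs{b_{\lambda_j}}^2t/(t^2+\lambda_j^2)$ is invariant under $t\mapsto\tau/t$. This means that $\abs{b_{\lambda_1}}^2/\lambda_1=\abs{b_{\lambda_2}}^2/\lambda_2$. Dilations, rotations and reflections preserve our hypothesis, so we may assume
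$$f(x)=e^{-i(\frac12x\cdot Ax+\beta\,v\cdot x)},\qquad A=\mathrm{diag}(\lambda,\lambda^{-1}),\qquad v=(\lambda^{1/2},\lambda^{-1/2}),$$
with $\lambda>1$ and $\beta>0$. Put $\delta=\lambda-\lambda^{-1}$.

We shall find zeroes off the line for $Y=e^{im\arg x}$, with $m$ even and large. In this proof we write $s=1+iT+z$, where $T\to+\infty$ and $z$ stays in a compact subset of $\Re(z)>-1$. Put $\xi=m/T$ and $\eta=\beta/\sqrt T$; both will be small. The substitution $x=\sqrt T\,y$ gives, in the sense of (\ref{cutoff}),
$$\zeta_f(s,Y)=T^{s/2}\int e^{iT\Phi(y)}\abs y^{z-1}dy,\qquad\Phi(y)=\log\abs y+\xi\arg y-\tfrac12y\cdot Ay-\eta\,v\cdot y.$$

\emph{Step 2: the critical points.} Let $D=y\cdot\nabla$. Then $D\Phi=1-y\cdot Ay-\eta\,v\cdot y$. Outside a fixed annulus $\abs{D\Phi}$ is comparable to $1+\abs y^2$, and $D^j\Phi=O(1+\abs y^2)$ for all $j\geq1$. Repeated integration by parts with $D$ shows that this region contributes $O(T^{-M})$ to the integral for every $M$, uniformly in the cutoff.

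In complex notation, the critical points are the solutions of
$$Q(y):=\bar y\,(Ay+\eta v)=1+i\xi.$$
At such a point, $\abs y^2\abs{\det\Phi''(y)}$ is the absolute Jacobian $\mathcal J(y)$ of $Q$. For $\xi=\eta=0$ there are four critical points. At $\pm\lambda^{-1/2}$ the Hessian is $\mathrm{diag}(-2\lambda,\delta)$, of signature $0$. At $\pm i\lambda^{1/2}$ it is $\mathrm{diag}(-\delta,-2/\lambda)$, of signature $-2$.

Let $\sigma(y)=i\bar y$ be the exchange of the two coordinates, and put $y^*=-\sigma(Ay+\eta v)$. Since $A\sigma A=\sigma$ and $A\sigma v=v$, we have $Ay^*+\eta v=-\sigma y$. So $y\mapsto y^*$ is an affine involution, which preserves areas and satisfies $Q(y^*)=Q(y)$. At a critical point this gives
\begin{equation}\label{invol}
\mathcal J(y^*)=\mathcal J(y),\qquad yy^*=-i(1-i\xi),\qquad\sum_{x\in\{y,y^*\}}\bigl(\tfrac12x\cdot Ax+\eta\,v\cdot x\bigr)=1-\eta^2.
\end{equation}

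Let $y=y(\xi,\eta)$ be the critical point near $\lambda^{-1/2}$. The other three are $y^*(\xi,\eta)$, $-y(\xi,-\eta)$ and $-y^*(\xi,-\eta)$. Choose $\arg y$ near $0$ and $\arg y^*$ near $-\frac\pi2$, and define the following analytic functions of $(\xi,\eta)$:
$$\alpha=\mathcal J(y)^{-1/2},\qquad r=\tfrac12\log\abs{y^*/y},\qquad S=\tfrac12\bigl(\Phi(y^*)-\Phi(y)\bigr).$$
By (\ref{invol}), $\abs{yy^*}$ and $\Phi(y)+\Phi(y^*)$ are even in $\eta$. We apply the stationary phase formula with parameters \cite[\S7.7]{Hormander}, whose error is $O(1/T)$ relative to the size of each term. Since $m$ is even, we find that $\zeta_f(s,Y)$ is a nowhere vanishing holomorphic function of $z$ times
\begin{equation}\label{four}
\sum_\pm\alpha(\xi,\pm\eta)\cosh\bigl(z\,r(\xi,\pm\eta)+i\theta_\pm\bigr)+O(\eta^2),\qquad\theta_\pm=TS(\xi,\pm\eta)-\frac\pi4.
\end{equation}

\emph{Step 3: some derivatives.} In coordinates,
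$$Q=\bigl(\lambda y_1^2+\lambda^{-1}y_2^2+\eta\,v\cdot y,\ \ -\delta y_1y_2+\eta(v_2y_1-v_1y_2)\bigr).$$
For $\xi=0$ we get $y_1=\lambda^{-1/2}(1-\frac\eta2)+O(\eta^2)$ and $y_2=O(\eta)$. Then $r=-\log\abs y$ and $\mathcal J=2\delta+(\lambda+\lambda^{-1})\eta+O(\eta^2)$. Consequently, near $(0,0)$,
\begin{equation}\label{signs}
r>0,\qquad r_\eta>0,\qquad\alpha_\eta<0.
\end{equation}
For $\eta=0$ we have $v\cdot y^*=-v\cdot y$ and $(v\cdot y)^2=1+2y_1y_2=1-2\xi/\delta$. We also have $\arg y=-\lambda\xi/\delta+O(\xi^2)$. Differentiating the critical values gives
$$S_\eta(\xi,0)=(1-2\xi/\delta)^{1/2},\qquad S_\xi(\xi,0)=-\tfrac\pi4-\tfrac12\arctan\xi-\arg y.$$
In particular $S_{\xi\xi}(0,0)=\lambda/\delta-\frac12\ne0$.

\emph{Step 4: the choice of $m$ and $T$.} We want the two terms of (\ref{four}) to cancel to leading order. Write $S=S_0(\xi,\eta^2)+\eta S_1(\xi,\eta^2)$. For a large integer $N$, put $R=((N+\frac12)\pi/\beta)^2$, $m=Ru$ and $T=R\tau$. The condition
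\begin{equation}\label{cancel}
\theta_+-\theta_-=(2N+1)\pi
\end{equation}
becomes $\tau\,S_1(u/\tau,\beta^2/(R\tau))^2=1$. By the implicit function theorem, it has an analytic solution $\tau(u,1/R)$ near $(0,0)$, with $\tau(u,0)=1+2u/\delta$. For this solution,
$$\theta_+=R\,\Psi(u,1/R)+(N+\tfrac14)\pi,\qquad\Psi=\tau\,S_0\bigl(u/\tau,\beta^2/(R\tau)\bigr).$$
We have $\Psi_{uu}(0,0)=S_{\xi\xi}(0,0)\ne0$. So we can fix a small $u_0>0$ such that $\Psi_u(u_0,0)/\pi$ is irrational.

Start from an even integer $m=Ru_0+O(1)$. For fixed $j$, replacing $m$ by $m+2j$ changes $\theta_+$ by $2j\Psi_u(u_0,0)+o(1)$ as $N\to\infty$. The numbers $2j\Psi_u(u_0,0)$ are dense modulo $2\pi$. Hence there is a sequence of pairs $(m,T)$ satisfying (\ref{cancel}), with $m$ even, $T\to\infty$, $\xi\to\xi_0=u_0/\tau(u_0,0)$, and $\theta_+\to0$ modulo $2\pi$.

Along this sequence, the quotient of (\ref{four}) by $2\eta$ converges locally uniformly to
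$$\alpha_\eta\cosh(zr)+\alpha\,r_\eta\,z\sinh(zr),$$
with coefficients evaluated at $(\xi_0,0)$. By (\ref{signs}), this function is negative at $z=0$ and positive for large real $z$. It therefore has a zero $z_0>0$. By Hurwitz's theorem, the functions $\zeta_f(s,e^{im\arg x})$ in our sequence, which are eventually not identically zero, have zeroes whose real parts tend to $1+z_0$. This contradicts the LRH.\bb

\section{The zeroes of weak Mellin transforms on adele rings}

Let $F$ be a number field. We pair $\AA_F$ with itself by the product of the local pairings. For a place $p\le\infty$ of $\QQ$, put $F_p=\prod_{v\mid p}F_v$. There is no non zero continuous homomorphism from $F_p$ to $F_{p'}$ when $p\ne p'$. So a second degree character on $\AA_F$ is always a product $\otimes_pf_p$, and its morphism is a family $(\varrho_p)$. It is \emph{factorizable} if, in addition, $\varrho$ preserves each $F_v$.

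Let $\chi$ be a unitary Hecke character, with completed $L$-function $\Lambda(s,\chi)$. Write $\Xi_f(s,\chi)$ for the weak Mellin transform of $f$ on $\AA_F^\times$. If $f$ is factorizable, Sauvalle proved that $\Xi_f$ exists for $\Re(s)>1$ and is the product of the local transforms, almost all of which are the usual Euler factors \cite[\S4]{Sauvalle}. Up to an exponential factor, we then have
\begin{equation}\label{euler}
\Xi_f(s,\chi)/\Lambda(s,\chi)=\prod_vE_{f_v}(s,\chi_v),
\end{equation}
a finite product of entire functions. The unramified part of $\chi_v$ only translates $s$ by an imaginary constant.

\begin{theorem}\label{th:global}
Fix $\chi$, and let $\varrho$ be any symmetric automorphism of the topological group $\AA_F$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\varrho$ preserves each $F_v$, and each $\varrho_v$ is admissible.
\item[(b)] For every second degree character $f$ with morphism $\varrho$, the transform $\Xi_f(s,\chi)$ exists for $\Re(s)>1$, and $\Xi_f(s,\chi)/\Lambda(s,\chi)$ extends to an entire function which is identically zero or vanishes only for $\Re(s)=\frac12$.
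\end{itemize}
\end{theorem}
\rem Under (a), for each $f$ with $\Xi_f\not\equiv0$, the Riemann hypothesis for $\Lambda(s,\chi)$ is thus equivalent to the same statement for $\Xi_f(s,\chi)$.
\medskip

\pf The implication (a)$\Rightarrow$(b) follows from (\ref{euler}) and Theorem \ref{th:local}. Assume (b).

\emph{Step 1: an Euler product over the places of $\QQ$.} Take $\phi=\otimes\phi_p$, with $\phi_p\star f_p\not\equiv0$ for all $p$, and with $\phi_p$ the characteristic function of the units for almost all $p$. For almost all $p$, the function $\phi_p\star f_p$ equals $1$ on the units. The corresponding absolute Mellin integral is then $1+\epsilon_p$, with $\epsilon_p\ge0$. For $\Re(s)>1$, Tonelli's theorem shows that all the local integrals converge absolutely and that $\sum\epsilon_p<\infty$.

Any single $\phi_p$ can be varied, and convolution is commutative. So each $f_p$ has a weak Mellin transform $\zeta_{f_p}$, holomorphic for $\Re(s)>1$. Moreover $\Xi_f=\prod_p\zeta_{f_p}$, and this product converges absolutely and locally uniformly.

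Only finitely many factors vanish at $s=2$. By Propositions \ref{ident} and \ref{large}, we can change the linear term of $f$ at these places so that none of these factors is identically zero. We fix such an $f$; then $\Xi_f\not\equiv0$.

\emph{Step 2: each $\varrho_p$ satisfies (\ref{simil}).} Suppose that this fails at $p$, and let $b_j$, $Z_j$, $s_j$ be given by Proposition \ref{large} on $F_p$. For $\Re(s)>1$ we have
$$\Xi_{f_{b_j}}/\Lambda=Z_j\,R,\qquad R=\Lambda^{-1}\prod_{p'\ne p}\zeta_{f_{p'}}\not\equiv0.$$
By (b) for one value of $j$, the function $R$ is meromorphic for $\Re(s)>0$. The identity then holds on this half plane for all $j$. Since $s_j\to\frac12$ and $s_j\ne\frac12$, the point $s_j$ is not a pole of $R$ for large $j$. So it is a zero of $\Xi_{f_{b_j}}/\Lambda$ off the line, which contradicts (b).

\emph{Step 3: factorizability.} By Step 2, $\varrho_p$ preserves the set $\{\norm x=0\}=\bigcup_{v\mid p}\{x_v=0\}$. The subspaces $\{x_v=0\}$ are the maximal subspaces contained in this set, so $\varrho_p$ permutes them. Taking intersections, we see that it permutes the fields $F_v$.

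Suppose that $\varrho F_v=F_w$ with $w\ne v$. By symmetry $\varrho F_w=F_v$, and the two fields have the same degree. Consider the ideles equal to $t$ at $v$, to $t^{-1}$ at $w$ and to $1$ elsewhere, where $t\in\QQ_p^\times$. They form a closed non compact group of ideles of norm one, and they leave $f_0(x)=\psi(\frac12x\cdot\varrho x)$ invariant. The continuous function $\abs{\phi\star f_0}\,\norm x^{\Re(s)}$ is invariant under this group, so it is integrable only if it is zero. This contradicts the existence of $\Xi_{f_0}$. Hence $\varrho$ preserves each $F_v$, and (\ref{simil}) shows that each ratio $\norm{\varrho_vx}/\norm x$ is constant.

\emph{Step 4: definiteness.} Formula (\ref{euler}) now applies to the character $f$ of Step 1. Its factors are entire and not identically zero, so by (b) they vanish only on the critical line. Proposition \ref{definite} shows that $\varrho_v$ is definite at each complex place.\bb

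\begin{thebibliography}{20}

\bibitem{BCKV} D. Bump, K.-K. Choi, P. Kurlberg, J. Vaaler, A local Riemann hypothesis, I, Math. Z. 233 (2000).

\bibitem{BN} D. Bump, E. K.-S. Ng, On Riemann's zeta function, Math. Z. 192 (1986).

\bibitem{Hormander} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer (1983).

\bibitem{Humphries} P. Humphries, The newform $K$-type and $p$-adic spherical harmonics, arXiv:2009.08571.

\bibitem{Kurlberg} P. Kurlberg, A local Riemann hypothesis, II, Math. Z. 233 (2000).

\bibitem{Olofsson} R. Olofsson, Local Riemann hypothesis for complex numbers, arXiv:math/0605063.

\bibitem{Sauvalle} B. Sauvalle, On weak Mellin transforms, second degree characters and the Riemann hypothesis, Acta Arith. 177 (2017), 219--275. Section numbers refer to arXiv:1502.02633.

\bibitem{Tate} J. Tate, Fourier analysis in number fields and Hecke's zeta-functions, thesis, Princeton University (1950).

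\bibitem{Weil} A. Weil, Sur certains groupes d'op\'erateurs unitaires, Acta Math. 111 (1964).

\end{thebibliography}
\end{document}
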